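\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\keywords{Waring problem, variety of power sums, hyperbolicity, Torelli theorem}
\subjclass{Primary 14N07; Secondary 32Q45, 14C05, 14C34}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\sE}{\mathcal{E}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\VSP}{\mathrm{VSP}}
\newcommand{\ch}{\mathrm{ch}}
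\numberwithin{equation}{section}

\title[Hyperbolicity of varieties of power sums]
{On hyperbolicity of varieties of power sums and\\
a Torelli theorem for ternary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Waring decompositions of a very general form of large degree
make up a hyperbolic variety. For forms of degree $d\geq 8n^2$ in $n+1\geq 3$
variables, every positive dimensional subvariety of the variety of minimal
decompositions is of general type, and the genus of a curve on it is bounded below
linearly in its degree. The same holds for longer decompositions in an explicit range.
For ternary forms we also control the boundary in the Hilbert scheme. The surfaces
which follow Mukai's K3 surface of genus twenty are Kobayashi hyperbolic from
degree twelve on, and a general plane curve of any degree $d\geq 24$ is recovered
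from the birational class of a suitable variety of power sums.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{Varieties of power sums}~

Let $V=\mC^{n+1}$ and let $\mP^n$ be the space of lines in $V$.
We regard $\Sym^dV$ as the space of forms of degree $d$, and set
$N_k:=\binom{n+k}{n}$ and $N:=N_d$. The ways of writing a form as a sum of
$r$ powers are parameterized as follows.

\begin{defn}
For $F\in\Sym^dV$, let $\VSP^o(F,r)\subset\Hilb^r\mP^n$ be the locus of
sets of $r$ distinct points $\{[v_1],\dots,[v_r]\}$ such that
\[
F=\lambda_1v_1^d+\cdots+\lambda_rv_r^d\quad\text{with all }\lambda_i\neq 0.
\]
Its closure $\VSP(F,r)$ is the \emph{variety of power sums} of $F$.
We call $F$ \emph{generic} if its coefficients are algebraically independent
over $\mQ$. Thus a very general form is generic.
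\end{defn}

Throughout the paper we put
\[
m:=(n+1)r-N.
\]
If $d\geq 5$ and $m\geq 0$, a general form is a sum of $r$ powers by the theorem
of Alexander and Hirschowitz \cite{AH}, and its decompositions depend on $m$
parameters. For the minimal length $r_0=\lceil N/(n+1)\rceil$ we have $m\leq n$.
Equality holds, for instance, when $(n+1)!$ divides $d$.

\subsection{Earlier results}~

The best known examples are due to Mukai \cite{Mu1}, \cite{Mu2}. For a general
ternary form of degree $2$, $4$ or $6$, the minimal decompositions give the quintic
del Pezzo threefold, a prime Fano threefold of genus twelve, or a K3 surface of genus
twenty. Two features of the quartic case stand out. The threefold carries many
lines and conics, and these curves allow one to reconstruct the quartic from the
abstract variety.

Ranestad and Schreyer \cite{RS} and Iliev and Ranestad \cite{IR} found a Fano
fivefold and a symplectic fourfold among the varieties of power sums of cubics.
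Takagi and Zucconi \cite{TZ} extended the geometry of lines and conics to blow-ups
of the quintic del Pezzo threefold, which they mapped into the varieties of power
sums of special quartics.

In arbitrary degree, Massarenti and Mella \cite{MM} proved that the components of
$\VSP(F,r)$ are rationally connected for general $F$ when $r\geq (N-1)/(k+1)$, where
$0<k<n$ and $k+1$ divides $N-1$. They proposed rational connectedness as the
general pattern. Their range of $r$ is far from $r_0$ when $d$ is large.

\subsection{Main results}~

We ask what becomes of the two features of Mukai's example in high degree.
Which curves lie on $\VSP(F,r)$, and does this variety remember $F$?

Let $H$ be the class of the divisor of cycles meeting a fixed hyperplane. It is ample
on the symmetric product $\Sym^r\mP^n$, and we use the same letter for its
pull-backs. Our answer to the first question is the following.

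\begin{thm}\label{thm:main}
Let $n\geq 2$ and $m>0$, and let $F$ be generic. Suppose that an integer $j\leq d$
satisfies
\begin{equation}\label{eq:j}
N_{d-j}\geq r\quad\text{and}\quad j\geq n+3m.
\end{equation}
This holds with $j=\lfloor d/2n\rfloor$ whenever $d\geq 2n(n+3m)$. Then
\begin{enumerate}[$(1)$]
\item every irreducible subvariety of $\VSP(F,r)$ of positive dimension which meets
$\VSP^o(F,r)$ is of general type, and
\item if such a subvariety is a curve $C$ of geometric genus $g$, then
\[
2g-2\geq (j-n-2m)\,H\cdot C.
\]
\end{enumerate}
\end{thm}

In particular the theorem applies to the minimal decompositions for all
$d\geq 8n^2$. A decomposition of such a form can never be moved along a rational
curve, an elliptic curve or an abelian variety.

For ternary forms we can include the boundary. The variety $\VSP(F,r_0)$ is then
finite if $3\nmid d$ and $d\geq5$, and it is a surface if $3\mid d$. This surface
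is $\mP^2$ for $d=3$ and a K3 surface for $d=6$. We treat all the remaining degrees.

\begin{thm}\label{thm:surface}
Let $F$ be a generic ternary form of degree $d\geq 9$ divisible by $3$.
Then $X=\VSP(F,r_0)$ is a smooth projective surface, $H$ is ample on $X$, and
\[
2g-2\geq \frac{d-8}{2}\,H\cdot C
\]
for every irreducible curve $C\subset X$ of geometric genus $g$.
If $d\geq 12$, then $X$ is Kobayashi hyperbolic.
\end{thm}

When $r>r_0$ there are obvious rational curves in the boundary, since a shorter
decomposition can be completed by an arbitrary point with coefficient zero.
These curves turn out to determine the form, which answers the second question.

\begin{thm}\label{thm:torelli}
Let $n=2$, $d\geq 21$ and $5\leq m\leq d/4$. There is a dense Zariski open subset
of $\Sym^dV$ such that two forms $F$ and $F'$ in it are projectively equivalent
if and only if $\VSP(F,r)$ and $\VSP(F',r)$ are birational.
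\end{thm}

Such a length $r$ exists for every $d\geq 24$. We make no claim about
subvarieties of the boundary when $n\geq 3$, nor about the Torelli problem when
$m\leq 3$. We neither prove nor use irreducibility of $\VSP(F,r)$.

Let us sketch the proof of Theorem \ref{thm:main}. Its frame is the variational
method of Clemens \cite{Cl}, Ein \cite{Ein} and Voisin \cite{Vo} for
hypersurfaces. A subvariety $Y$ moves with $F$, and a canonical form on $Y$ is
obtained by contracting a volume form on the total space with twisted vector fields.
The difficulty here lies at the boundary. The coefficients $\lambda_i$ have poles
there, and $\Hilb^r\mP^n$ is too singular for an adjunction formula.

We get around this in two steps. First we show that every decomposition of $F$ imposes
independent conditions in a degree $k$ much smaller than $d$
(Lemma \ref{lem:BN}). Next we choose $r$ polynomials of degree $k$ which are
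independent on the points, and multiply them by a common factor of degree $d-k$ to get
$G_1,\dots,G_r$. In the volume form we replace the coordinates $\lambda_i$ by the
moments $\sum_i\lambda_iG_a(v_i)$. These are linear functions of $F$, so they have no
poles however the decomposition degenerates. The common factor absorbs the poles
of the vector fields and leaves a zero of high order along $H$.

For $n=2$ we prove that the coefficients have a limit on every degenerate scheme,
using elementary modifications of rank two sheaves in the manner of Langton \cite{La}.
This gives a formula for the canonical class, from which
Theorem \ref{thm:surface} follows with the help of McQuillan's theorem \cite{Mc}.
For Theorem \ref{thm:torelli} we characterize intrinsically the divisor of
decompositions with a vanishing coefficient. It is swept out by planes blown up at
the decompositions of length $r-1$, and $F$ spans the intersection of the linear
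spans of these decompositions.

\subsection{Structure of the paper}~

Section 2 collects the facts on generic forms that are used everywhere.
Section 3 contains the proof of Theorem \ref{thm:main}. Ternary forms occupy
Section 4, which depends only on Section 2 and the appendix. In Section 5 we compare our
formulas with Mukai's examples. The appendix recalls what we need on rank two sheaves.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decompositions of a generic form}

From now on $F$ is generic unless we say otherwise.

\subsection{The sum map}~

Put $S_k:=\Sym^kV^*$. We identify $\Sym^dV$ with $S_d^*$ so that $v^d$ is
evaluation at $v$. Let $\Sigma:=\{v^d\mid v\neq 0\}$, which is the total space of
$\sO_{\mP^n}(-d)$ minus the zero section. Let $U^o$ be the variety of unordered
$r$-tuples of points of $\Sigma$ lying over distinct points of $\mP^n$.
It is smooth of dimension $N+m$. We write $\mu$ for the sum map to $\Sym^dV$, both on
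$U^o$ and on $\Sigma^r$. For $G\in S_d$ we put
\[
\mu_G:=\langle G,\mu\rangle=\sum_i G(v_i).
\]
The image of $\mu^{-1}(F)\subset U^o$ in the Hilbert scheme is $\VSP^o(F,r)$.

These objects are defined over $\mQ$, and $F$ is a geometric generic point of
$\Sym^dV$ over $\mQ$. Generic flatness and generic smoothness therefore give the
following lemma, which we often use without comment.

\begin{lem}\label{lem:generic}
Let $T\to\Sym^dV$ be a morphism from an irreducible variety, everything being defined
over $\overline{\mQ}$. The fiber over $F$ is empty or reduced of pure dimension
$\dim T-N$. It is smooth if $T$ is smooth. Every dense open subset of $T$ defined over
$\overline{\mQ}$ meets each of its components.
\end{lem}

\subsection{Independence in lower degree}

\begin{lem}\label{lem:BN}
Let $k\geq k_0$ and $N_{k_0}\geq r$. In the variety of reduced subschemes
$Z\subset\mP^n$ of length $r$, the locus where $H^1(\sI_Z(k))\neq 0$ has
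codimension at least $k-k_0+1$. For $n=2$ the same holds in $\Hilb^r\mP^2$.
\end{lem}

\begin{proof}
The schemes $Z$ supported on a given hypersurface depend on at most $(n-1)r$
parameters. This is clear for reduced schemes. For $n=2$ it holds for all schemes,
since the schemes of length $a$ supported at one point form a family of dimension
$a-1$ \cite{Bri}. So the pairs consisting of $Z$ and a hypersurface of degree
$k_0$ containing $Z$ form a family of dimension at most $N_{k_0}-1+(n-1)r$.

The Hilbert function of $Z$ increases strictly until it reaches $r$. Hence
$H^1(\sI_Z(k))\neq0$ implies
\[
h^0(\sI_Z(k_0))\geq N_{k_0}-r+(k-k_0+1)\geq 1.
\]
Such $Z$ therefore depend on at most $nr-(k-k_0+1)$ parameters.
\end{proof}

\subsection{Two sources of tangent vectors}\label{subsection:tangent}~

The first source is a supply of vector fields. An element
$\theta\in\mathfrak{gl}(V)$ defines a vector field on $\Sigma$. Let $\theta^{(i)}$ be
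this field on the $i$-th factor of $\Sigma^r$, and let $x_i\in\mP^n$ be the point
under this factor. For linear forms $l,l'\in S_1$ we set
\begin{equation}\label{eq:xi}
\xi:=\sum_{i=1}^r\frac{l'}{l}(x_i)\,\theta^{(i)}.
\end{equation}
This field is invariant under permutations. It has at most a simple pole along the
divisor $H_l:=\{\prod_il(x_i)=0\}$, whose class is $H$.
We always take $l$, $l'$ and $\theta$ defined over $\mQ$.

\begin{lem}\label{lem:xi}
\begin{enumerate}[$(1)$]
\item Let $y$ be a point of $\Sigma^r$, with values in a field, such that
$x_1,\dots,x_r$ are distinct. Let $l$ run over a Zariski dense set of linear forms
vanishing at no $x_i$. Then the fields \eqref{eq:xi} span the tangent space at $y$.
\item If $l^2$ divides $G\in S_d$, then $\xi(\mu_G)=\mu_{G'}$, where
$G'=l'\,\theta(G)/l\in S_d$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\sum_ia_i\,l'(x_i)/l(x_i)=0$ for all $l'$ and all allowed $l$.
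As functions of $l$, the summands have poles along distinct hyperplanes, so all
$a_i$ vanish. Thus the vectors $((l'/l)(x_i))_i$ span the whole $r$-dimensional space.
Since $GL(V)$ is transitive on $\Sigma$, we obtain (1).
In (2) the form $\theta(G)$ is divisible by $l$, and the formula follows from
the definitions.
\end{proof}

The second source expresses that subvarieties move with $F$. Since the coefficients
$F_1,\dots,F_N$ of $F$ are algebraically independent, there are derivations
$\partial_1,\dots,\partial_N$ of the field $\mC$ with
$\partial_\alpha F_\beta=\delta_{\alpha\beta}$.

Let $Y$ be a smooth projective variety of dimension $q$ with a rational map to
$\mu^{-1}(F)\subset U^o$ which is generically finite onto its image.
Put $\Bbbk:=\mC(Y)$. Let $\Bbbk'/\Bbbk$ be the Galois extension generated by the $r$
points of the decomposition, and order these points to get $y\in\Sigma^r(\Bbbk')$.
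A derivation $\partial$ of $\Bbbk$ extends uniquely to $\Bbbk'$. It gives a tangent
vector $\partial y$ at $y$ by the rule
\[
(\partial y)(\varphi):=\partial(\varphi(y)),
\]
where $\varphi$ is a function defined over $\mQ$ and regular at $y$.

Extend the $\partial_\alpha$ to $\Bbbk$ in any way, and let $\eta_1,\dots,\eta_q$ be a
basis of $\mathrm{Der}_{\mC}(\Bbbk)$. The vectors $\eta_1y,\dots,\eta_qy$ are
independent and are killed by $d\mu$, while the $d\mu(\partial_\alpha y)$ form a basis
of $\Sym^dV$. So these $N+q$ vectors are independent. Put $c:=m-q$. By
Lemma \ref{lem:xi} (1) we can complete them to a basis by $c$ fields
$\xi_1,\dots,\xi_c$ of the form \eqref{eq:xi}. For a form $\Omega$ of top degree on
$\Sigma^r$ we define a $q$-form $\omega$ on $Y$, with coefficients in $\Bbbk'$, by
\begin{equation}\label{eq:omega}
\omega(\eta_1,\dots,\eta_q):=
\Omega(\xi_1,\dots,\xi_c,\partial_1y,\dots,\partial_Ny,\eta_1y,\dots,\eta_qy).
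\end{equation}
It is nonzero if $\Omega(y)\neq0$. It does not depend on the extensions of the
$\partial_\alpha$, because two extensions differ by a combination of the $\eta$'s.

To compute $\omega$ along a prime divisor $E\subset Y$, take \'etale coordinates
$t=u_1,u_2,\dots,u_q$ at the generic point of $E$ such that $E=\{t=0\}$.
Let $\eta_i=\partial/\partial u_i$, and extend the $\partial_\alpha$ so that they
kill all $u_i$. These derivations preserve $\sO_{Y,E}$.
We call them \emph{adapted to $E$}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Subvarieties of $\VSP(F,r)$}

\subsection{Construction of a bicanonical form}

\begin{prop}\label{prop:key}
Let $n\geq 2$, and let $Y$, $q$ and $c=m-q$ be as in \ref{subsection:tangent}.
Assume that the induced map $f\colon Y\to\Sym^r\mP^n$ is a morphism.
Assume also that the general cycle in $f(Y)$ imposes independent conditions on $S_k$,
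where $k+2c\leq d$. Then
\[
2\bigl(K_Y-(d-n-1-k-c)H\bigr)
\]
is linearly equivalent to an effective divisor.
\end{prop}

\begin{proof}~

\noindent
{\bf Step 1.} We define the form.

Call a prime divisor $E\subset Y$ \emph{bad} if the rational map
$Y\dashrightarrow U^o$ is not defined at its generic point. There are finitely many bad
divisors. Consider the linear forms over $\mQ$ which vanish at no point of the cycle
given by $f$ at the generic point of $Y$ or of a bad divisor. They form a Zariski dense
set. Choose a form $l_0$ in this set, and choose $\xi_1,\dots,\xi_c$ with denominators
$l_1,\dots,l_c$ in this set.

By assumption there are monomials $M_1,\dots,M_r\in S_k$ with
$\det(M_a(x_i))\neq0$ at $y$. Put
\[
G_a:=l_0^{\,d-k-2c}\,(l_1\cdots l_c)^2\,M_a\in S_d.
\]
Let $z_1,\dots,z_n$ be affine coordinates over $\mQ$ on $\{l_0\neq 0\}\subset\mP^n$,
and put
\begin{equation}\label{eq:Omega1}
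\Omega:=d\mu_{G_1}\wedge\dots\wedge d\mu_{G_r}\wedge
\bigwedge_{b=1}^n\bigwedge_{i=1}^r dz_b(x_i).
\end{equation}
The functions $\lambda:=l_0(v)^d$ and $z_1,\dots,z_n$ are coordinates on $\Sigma$
over this chart, and $\mu_G=\sum_i\lambda_i\,(G/l_0^d)(x_i)$. Hence we also have
\begin{equation}\label{eq:Omega2}
\Omega=\pm\det\Bigl(\frac{G_a}{l_0^d}(x_i)\Bigr)
\bigwedge_{i=1}^r\bigl(d\lambda_i\wedge dz_1(x_i)\wedge\dots\wedge dz_n(x_i)\bigr).
\end{equation}
So $\Omega(y)\neq0$, and \eqref{eq:omega} defines a form $\omega\neq0$.
A permutation of the factors of $\Sigma^r$ changes $\Omega$ at most by a sign.
Therefore $\omega^{\otimes2}$ is Galois invariant, that is, it is a rational
bicanonical form on $Y$. We write $\operatorname{ord}_E\omega$ for half of its order
along $E$. It suffices to prove that
\begin{equation}\label{eq:order}
\operatorname{ord}_E\omega\geq
\operatorname{ord}_E\Bigl((d-n-1-k-2c)H_{l_0}+\sum_{b=1}^cH_{l_b}\Bigr)
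\end{equation}
for every prime divisor $E$. We use derivations adapted to $E$, and denote by $\sO'$
the integral closure of $\sO_{Y,E}$ in $\Bbbk'$.

\smallskip
\noindent
{\bf Step 2.} The inequality \eqref{eq:order} holds if $E$ is not bad.

In this case $\sO'$ is \'etale over $\sO_{Y,E}$ and $y\in\Sigma^r(\sO')$. So the
vectors $\partial_\alpha y$ and $\eta_iy$ are regular. On $\Sigma$, the form
$d\lambda\wedge dz_1\wedge\dots\wedge dz_n$ has divisor $(d-n-1)\{l_0=0\}$.
By \eqref{eq:Omega2}, the divisor of $\Omega$ on $\Sigma^r$ is at least
\[
(d-n-1-k-2c)H_{l_0}+2\sum_{b=1}^cH_{l_b}.
\]
Contraction with $\xi_b$ lowers it by at most $H_{l_b}$. This gives \eqref{eq:order}.

\smallskip
\noindent
{\bf Step 3.} The inequality \eqref{eq:order} holds if $E$ is bad.

By the choice of the linear forms, the right hand side is zero. Moreover the functions
$z_b(x_i)$ lie in $\sO'$, and the $(l_b/l_0)(x_i)$ are units of $\sO'$.

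Now we use \eqref{eq:Omega1}. It expresses \eqref{eq:omega} as a determinant, whose
rows correspond to the functions $\mu_{G_a}$ and $z_b(x_i)$ and whose columns
correspond to the tangent vectors. The entries in the row of $\mu_{G_a}$ are complex
numbers. Indeed $\mu_{G_a}(y)=\langle G_a,F\rangle$ lies in $\mC$, which settles the
columns $\partial_\alpha y$ and $\eta_iy$. By Lemma \ref{lem:xi} (2), the entries in the
columns $\xi_b$ have the form $\langle G',F\rangle$. In the remaining rows, the
entries of the columns $\xi_b$ lie in $\sO'$.

If $\Bbbk'/\Bbbk$ is unramified over $E$, then the adapted derivations preserve
$\sO'$. All entries lie in $\sO'$, and $\operatorname{ord}_E\omega\geq0$.

Suppose that it is ramified. Replace $\eta_1$ by $t\eta_1$, which multiplies the
determinant by $t$. Now all our derivations preserve the ideal $(t)$, and this
implies that they preserve $\sO'$. To see it, note that after an \'etale extension a
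uniformizer $s$ of $\sO'$ satisfies $s^e=t$, so that
$\partial s=s\,\partial t/(et)$. Thus again all entries lie in $\sO'$.

Fix $b$ and consider the $r$ rows of $z_b(x_1),\dots,z_b(x_r)$. In this block, each
column consists of the $r$ conjugates of an integral element of the \'etale
$\Bbbk$-algebra of degree $r$ defined by the points $x_i$. That algebra is ramified over
$E$, since $\Bbbk'$ is its splitting field. The square of an $r\times r$ minor of the
block is divisible by the discriminant of its ring of integers, hence by $t$. Laplace
expansion along the $n$ blocks now gives
\[
\operatorname{ord}_E\omega+1\geq n/2\geq 1. \qedhere
\]
\end{proof}

\begin{rem}
The last paragraph is a form of the Reid--Tai computation which shows that symmetric
products have canonical singularities in dimension $n\geq2$; see \cite{AA}.
For symmetric products of varieties which are themselves hyperbolic, see \cite{CCR}.
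\end{rem}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
Put $k:=d-j+m$. By Lemma \ref{lem:BN} with $k_0=d-j$, the tuples which fail to
impose independent conditions on $S_k$ have codimension greater than $m$ in $U^o$.
By Lemma \ref{lem:generic} none of them lies over $F$. In particular the coefficients
of a decomposition are determined by its points, and
$\VSP^o(F,r)\simeq\mu^{-1}(F)$.

Let $Y$ be a resolution of a subvariety of dimension $q\geq1$ as in the theorem, and let
$f$ be the map to $\Sym^r\mP^n$ given by the Hilbert--Chow morphism. We have
$k+2c\leq d-j+3m\leq d$, so Proposition \ref{prop:key} applies. The coefficient of $H$
there is
\[
d-n-1-k-c=j-n-2m+(q-1)>0.
\]
Since $f$ is birational onto its image, $H$ is big on $Y$. Hence $K_Y$ is big, which is
(1). Taking degrees for $q=1$ we obtain (2).

Finally let $d\geq2n(n+3m)$ and $j=\lfloor d/2n\rfloor$. Then $j\geq n+3m$ and
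\[
\frac{N_{d-j}}{N}=\prod_{i=1}^n\Bigl(1-\frac{j}{d+i}\Bigr)
\geq1-\frac{nj}{d}\geq\frac12.
\]
Since $m\leq N/2$, we have $r\leq(N+m)/3\leq N/2$. So \eqref{eq:j} holds.
\end{proof}

\begin{rem}
For fixed $n$ the theorem allows $m$ to grow linearly with $d$, and this order of growth
is best possible. Indeed, the $d$-th powers of $d+2$ distinct collinear points satisfy a
relation with nonzero coefficients. If $r\geq r_0+d+2$, we may add such a relation to a
decomposition of length $r-d-2$ and move one of the collinear points. This gives a rational curve
meeting $\VSP^o(F,r)$. The assumption $n\geq2$ is also necessary, since the varieties of
power sums of general binary forms are projective spaces.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Varieties of power sums of ternary forms}

In this section we assume that
\[
n=2,\qquad d\geq9,\qquad 0<m\leq d/4.
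\]
Then $m\geq2$, because $N\not\equiv2\pmod 3$. We also have
\begin{equation}\label{eq:r}
r\leq\frac{d^2}{6}+\frac{7d}{12}+\frac13<\frac d4\Bigl(\frac{3d}{4}+3\Bigr)
<\frac{(d+3)^2}{4}.
\end{equation}

\subsection{Limits of decompositions}~

The Hilbert scheme $\Hilb^r\mP^2$ is smooth and irreducible of dimension $2r$
\cite{Fo}, and its canonical class is $-3H$. The nonreduced schemes form a prime
divisor $B$ of class $2\delta$, and $-\delta$ is ample on the fibers of the Hilbert--Chow
morphism. The bundle $\sO(k)^{[r]}$ with fiber $H^0(\sO_Z(k))$ has first Chern class
$kH-\delta$.

Let $U$ be the total space of the dual of $\sO(d)^{[r]}$. Its points are the pairs
$(Z,\lambda)$ with $\lambda\in H^0(\sO_Z(d))^*$. It contains $U^o$ as a dense open subset,
and $\mu$ extends to $U$ by restricting $\lambda$ to $S_d$. Put
\[
X:=\mu^{-1}(F)\subset U.
\]
This is smooth of pure dimension $m$, and $X\cap U^o$ is dense in it. By adjunction,
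\begin{equation}\label{eq:K}
K_X=K_U|_X=(d-3)H-\delta.
\end{equation}

Smoothness of $\VSP(F,r)$ for ternary forms is stated in \cite{Do} and \cite{MM}.
We need the following more precise result.

\begin{prop}\label{prop:model}
The projection $U\to\Hilb^r\mP^2$ maps $X$ isomorphically onto $\VSP(F,r)$.
\end{prop}

The essential point is the next lemma.

\begin{lem}\label{lem:proper}
$X$ is complete.
\end{lem}

We deduce the proposition before proving the lemma.

\begin{proof}[Proof of Proposition $\ref{prop:model}$]
We have $N_{d-m}\geq\frac12(\frac{3d}4+1)(\frac{3d}4+2)>r$ by \eqref{eq:r}.
By Lemmas \ref{lem:BN} and \ref{lem:generic}, $X$ lies over the open set where
$H^1(\sI_Z(d))=0$. There $U$ is a subbundle of the trivial bundle with fiber
$\Sym^dV$, so $X$ is embedded in the Hilbert scheme. Its image is closed by
Lemma \ref{lem:proper} and contains $\VSP^o(F,r)$ as a dense subset.
\end{proof}

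\begin{proof}[Proof of Lemma $\ref{lem:proper}$]
Put $A:=\mC[[t]]$. It suffices to show that each $\mC((t))$-valued point of
$X\cap U^o$ extends to an $A$-valued point of $U$. Its scheme extends to a flat family
$\sZ\subset\mP^2_A$. Let $\lambda$ be its functional, and let $e\geq0$ be the least
integer such that $t^e\lambda$ is $A$-valued on $H^0(\sO_{\sZ}(d))$. We assume $e>0$
and show that $F$ is not generic. A bar denotes restriction to $t=0$.

Choose a set $W$ of $N$ general points of $\mP^2$. Then $F$ is the restriction to $S_d$
of a functional $\lambda_W$ on $H^0(\sO_W(d))$, all of whose coefficients $\lambda_w$
are nonzero. The set $W$ is disjoint from $\overline{\sZ}$, and a curve of degree $a$
contains at most $a(a+3)/2$ of its points. Put $\Gamma:=\sZ\sqcup W_A$.
The functional $t^e(\lambda-\lambda_W)$ vanishes on $S_d$. By the appendix, it defines
an extension
\[
0\to\sO\xrightarrow{\,s\,}\sE_0\to\sI_\Gamma(d+3)\to0
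\]
on $\mP^2_A$. By minimality of $e$, this does not split over $t=0$.
Put $C_0:=\emptyset$ and $a_0:=0$.

\begin{cla}
There are subsheaves $\sE_0\supset\sE_1\supset\dots\supset\sE_e$ with the same generic
fiber, such that $s_i:=t^is$ is a section of $\sE_i$ and
$\det\sE_i=t^i\det\sE_0$, and such that the following hold for $1\leq i\leq e$.
\begin{enumerate}[\upshape(a)]
\item There is an exact sequence $0\to Q_i\to\overline{\sE}_i\to L_i\to0$, where $Q_i$
and $L_i$ are torsion free of rank one and of degrees $a_i$ and $d+3-a_i$, with
$0<a_i<d/4$.
\item $\overline s_i$ is a nonzero section of $Q_i\subset\sO(a_i)$. Let $C_i$ be the
curve which it defines.
\item Outside $C_i\times\{t=0\}$, the section $s_i$ and the given quotient map form
an exact sequence $0\to\sO\to\sE_i\to\sI_\Gamma(d+3)\to0$.
\end{enumerate}
\end{cla}

\begin{proof}[Proof of the claim]
Suppose that $\sE_i$ has been constructed for some $0\leq i<e$. The sheaf
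$\overline{\sE}_i$ is torsion free, with $c_1=d+3$ and $c_2=r+N$. On the generic fiber, the
extension defined by $s_i$ has class $t^{e-i}(\lambda-\lambda_W)$. Its quotient map is
$s_i\wedge(\,\cdot\,)$ followed by an isomorphism $\det\sE_i\simeq\sO(d+3)$ defined
over $A$.

If $\overline{\sE}_i$ were locally free at a point $w\in W$, then so would be $\sE_i$.
The Jacobian determinant of $s_i$ along $w$ would then lie in $A$. But by the appendix it
equals $\pm(t^{e-i}\lambda_w)^{-1}$. Hence $\overline{\sE}_i$ is singular at all points of
$W$, and its double dual has $c_2\leq r$.

By \eqref{eq:r} and the appendix, $\overline{\sE}_i$ has a saturated subsheaf $L_{i+1}$
of rank one and degree $d+3-a_{i+1}$, where
\[
a_{i+1}<(d+3)/2\quad\text{and}\quad a_{i+1}(d+3-a_{i+1})\leq r.
\]
Using \eqref{eq:r} again we get $a_{i+1}<d/4$. Put
$Q_{i+1}:=\overline{\sE}_i/L_{i+1}$. The saturation of $\sO\overline s_i$ has degree
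$a_i$, so it differs from $L_{i+1}$ and injects into $Q_{i+1}$. The image of
$\overline s_i$ in $Q_{i+1}$ thus defines a curve $C_{i+1}\supset C_i$ of degree
$a_{i+1}\geq a_i$. If $a_1$ were zero, then $Q_1=\sO$ would split the original
extension over $t=0$. Hence $a_{i+1}>0$.

Let $\sE_{i+1}$ be the kernel of $\sE_i\to Q_{i+1}$. It contains $ts_i$, and
$\det\sE_{i+1}=t\det\sE_i$. Its special fiber is an extension of $L_{i+1}$ by
$t\sE_i/t\sE_{i+1}\simeq Q_{i+1}$. This gives (a) and (b). Outside $C_{i+1}$ the section
$s_i$ generates $Q_{i+1}$, so that $\sE_{i+1}/\sO ts_i\simeq\sE_i/\sO s_i$ there.
This gives (c).
\end{proof}

Put $a:=a_e$, and let $C_e=\{\varphi=0\}$. Write $L_e=\sI_{\Gamma'}(d+3-a)$.
Computing $c_2$ from (a), we find that $\Gamma'$ has length at most $r+N-a(d+3-a)$.
Push out the sequence in (a) along $Q_e\subset\sO(a)$ and twist it by $\sO(-a)$. The
result is an extension of $\sI_{\Gamma'}(d+3-2a)$ by $\sO$. It corresponds to a
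functional $\lambda'$ on $H^0(\sO_{\Gamma'}(d-2a))$ which vanishes on $S_{d-2a}$.

Let $w\in W\setminus C_e$. By (c), the section $\overline s_e$ has a simple zero at $w$,
with coefficient $-\lambda_w$. The section defining the new extension is
$\overline s_e/\varphi$. So $w$ is a reduced point of $\Gamma'$, and the Jacobian formula
shows that $\lambda'$ has coefficient $-u\varphi(w)^2\lambda_w$ there. Here $u\neq0$ is a
constant independent of $w$.

It follows that $\lambda'+u\varphi^2\lambda_W$ is supported on the scheme
$\Gamma'\setminus(W\setminus C_e)$, whose length is at most
\[
\rho:=r-a(d+3-a)+a(a+3)/2.
\]
On $S_{d-2a}$ this functional is $G\mapsto u\langle\varphi^2G,F\rangle$.

We count the forms $F$ with this property. The curve $C_e$ depends on $a(a+3)/2$
parameters. The functionals supported on schemes of length at most $\rho$ depend on at
most $3\rho$ parameters. These data determine $F$ up to a linear space of dimension
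$N_d-N_{d-2a}=a(2d+3-2a)$. The total is
\[
3r-a(d-3a)=N+m-a(d-3a).
\]
This is less than $N$, since $a(d-3a)>d/4\geq m$. So $F$ lies in a proper closed subset
defined over $\mQ$, a contradiction.
\end{proof}

\subsection{Divisors on $X$}~

A point $(Z,\lambda)\in U$ gives a pairing $(g,g')\mapsto\lambda(gg')$ between
$H^0(\sO_Z)$ and $H^0(\sO_Z(d))$. Its determinant is a section of $2\delta-dH$ on $U$.
Let $D$ be the zero divisor. Outside $D$, the functional $\lambda$ generates the
sheaf $\omega_Z(-d)$. The determinant does not vanish identically over $B$, and on
reduced schemes it is $\prod\lambda_i$. Hence $D$ is the reduced closure of the locus
where $Z$ is reduced and one coefficient vanishes.

We also write $B$ and $D$ for the restrictions to $X$. They are reduced and have no
common component. We have $2\delta=dH+D$, so \eqref{eq:K} becomes
\begin{equation}\label{eq:2K}
2K_X=(d-6)H-D.
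\end{equation}
If $m=2$, then $D$ is empty, because $F$ is not a limit of sums of $r-1$ powers. If
$m\geq3$, then
\begin{equation}\label{eq:Do}
D^o:=\{Z\cup\{x\}\mid Z\in\VSP^o(F,r-1),\ x\notin Z\}
\end{equation}
is a smooth dense open subset of $D$. It is isomorphic to an open subset of
$\VSP^o(F,r-1)\times\mP^2$.

\begin{lem}\label{lem:Ein}
Let $Y$ be a resolution of a prime divisor of $X$ which is not contained in $B\cup D$.
Then $K_Y-(K_X-H)|_Y$ is effective.
\end{lem}

\begin{proof}
A field $\xi$ as in \eqref{eq:xi} is a regular section of $T_U(H_l)$. Indeed, this is
clear over the reduced schemes. Also $(l'/l)\theta$ is an infinitesimal automorphism of the
pair $(\mP^2\setminus\{l=0\},\sO(d))$, so it acts on $U\setminus H_l$.
What remains has codimension two in $U$.

Apply \eqref{eq:omega} with $c=1$ to the local sections $\Omega$ of $K_U(-H_l)$. Since
$Y\to U$ is a morphism, adapted derivations give regular tangent vectors along every
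prime divisor of $Y$. We obtain a nonzero homomorphism $K_U(-H_l)|_Y\to K_Y$.
\end{proof}

To treat $B$, let $X^c\subset X$ be the open set of curvilinear schemes.
Its complement has codimension at least three. Indeed, schemes with a connected component
of length $a$ have codimension $a-1$ in the Hilbert scheme, and those with a
noncurvilinear component of length three have codimension four.
Let $\pi\colon\widetilde X\to X^c$ be the universal family, $R\subset\widetilde X$ its
ramification divisor, and $h$ the pull-back to $\widetilde X$ of the class of a line.

\begin{lem}\label{lem:B}
$\widetilde X$ and $R$ are smooth, and $R$ is the normalization of $B\cap X^c$.
If $C\subset R$ is a complete irreducible curve with $\pi(C)\not\subset D$, then
$K_R\cdot C\geq\pi^*K_X\cdot C$.
\end{lem}

\begin{proof}
Near a curvilinear component of length $a$, the universal family over $U$ is a smooth
pull-back of the family $z^a+b_1z^{a-1}+\dots+b_a=0$. Its total space and its
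ramification divisor are smooth, and Lemma \ref{lem:generic} gives the same over $X^c$.
The finite map $R\to B\cap X^c$ is birational, since a general point of any component of
$B$ has a single nonreduced point, of length two.

The functional $\lambda$ is a section of
$\omega_\pi(-dh)=\sO_{\widetilde X}(R-dh)$ which vanishes only over $D$.
Therefore $R\cdot C\geq d\,h\cdot C\geq0$. The inequality follows from
$K_R=(\pi^*K_X+2R)|_R$.
\end{proof}

\subsection{The surfaces of minimal decompositions}

\begin{proof}[Proof of Theorem $\ref{thm:surface}$]
Here $m=2$, $r=(d^2+3d+6)/6$, $D=\emptyset$ and $X^c=X$. By
Proposition \ref{prop:model}, $\VSP(F,r)=X$ is a smooth projective surface.
A curve with $H\cdot C=0$ would have $\delta\cdot C<0$, which contradicts $2\delta=dH$.
So $X\to\Sym^r\mP^2$ is finite and $H$ is ample. By \eqref{eq:2K},
$K_X\equiv\frac{d-6}{2}H$. The genus bound follows from Lemma \ref{lem:Ein} if
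$C\not\subset B$, and from Lemma \ref{lem:B} if $C\subset B$.

Next we compute Chern numbers, working on one connected component of $X$ at a time.
Let $\sN$ be the normal bundle of $\widetilde X$ in $X\times\mP^2$, and let
$p\geq0$ be the degree of $h^2$ on $\widetilde X$. Since $\omega_\pi\simeq\sO(dh)$, we
have $c_1(\sN)=(d+3)h$. The class of $\widetilde X$ in $X\times\mP^2$ is
$rh^2+Hh+\pi_*(h^2)$. By the self-intersection formula,
\[
\gamma:=\deg c_2(\sN)=H^2+2rp.
\]
The virtual tangent bundle $T_{\mP^2}-\sN$ of $\pi$ has first Chern class $-dh$, and
its second Todd class has degree
\[
\tau=\frac{(2d^2+3d+3)p-\gamma}{12}.
\]
The bundle $T_U|_X$ is an extension of $\pi_*\sN$ by
$\pi_*(\omega_\pi(-dh))=\pi_*\sO$, and $X$ has trivial normal bundle in $U$.
The Grothendieck--Riemann--Roch theorem gives
\[
\ch_2(T_X)=\frac{3(d+3)}{2}\,p-\gamma+3\tau.
\]
Substituting the values of $\tau$, $\gamma$ and $r$, we obtain
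\begin{equation}\label{eq:ch2}
4\,\ch_2(T_X)=\Bigl(\frac{d^2}{3}+4d+11\Bigr)p-5H^2.
\end{equation}
Consequently, for $d\geq12$,
\[
c_1^2-c_2=\frac{c_1^2}{2}+\ch_2(T_X)\geq\frac{(d-6)^2-10}{8}\,H^2>0.
\]

McQuillan \cite{Mc} proved that a surface of general type with $c_1^2>c_2$ contains no
Zariski dense entire curve. So a nonconstant holomorphic map $\mC\to X$ would have its
image in a rational or elliptic curve. The genus bound excludes such curves. By Brody's
theorem \cite{Bro}, $X$ is Kobayashi hyperbolic.
\end{proof}

\subsection{Reconstruction of the form}

\begin{prop}\label{prop:D}
Assume that $d\geq21$. Then $K_X$ is ample. A prime divisor of $X$ is a component of $D$
if and only if its smooth locus contains a complete free rational curve.
\end{prop}

\begin{proof}
For $d\geq21$ we have $11d^2-236d+256>0$. Together with \eqref{eq:r} this gives
\[
N_{d-4-m}\geq\frac{(3d-8)(3d-12)}{32}\geq r.
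\]
By Lemmas \ref{lem:BN} and \ref{lem:generic}, every $Z\in X$ imposes independent
conditions on $S_{d-4}$. Hence $K_X-H=c_1(\sO(d-4)^{[r]})$ is globally generated on $X$, and
so is $K_X$. If $H\cdot C>0$, then $K_X\cdot C>0$. If $H\cdot C=0$, then
$K_X\cdot C=-\delta\cdot C>0$. Thus $K_X$ is ample.

In \eqref{eq:Do}, let $x$ move on a line disjoint from $Z$. This gives a free rational
curve in the smooth locus of each component of $D$.

A prime divisor not contained in $B\cup D$ has a resolution with effective canonical
class by Lemma \ref{lem:Ein}, so it is not uniruled. Suppose finally that the smooth locus
of a component of $B$ contains a free rational curve $C$. A general deformation of $C$
is not contained in $D$, and it avoids any given subset of codimension two
\cite[II.3.7]{Ko}. So we may assume that $C\subset X^c$, and then $C$ lifts to a free curve
on $R$. Thus $K_R\cdot C<0$, which contradicts Lemma \ref{lem:B}.
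\end{proof}

\begin{cor}\label{cor:H}
Assume that $d\geq21$. Let $X$ and $X'$ be the varieties associated to generic forms
$F$ and $F'$. Every birational map from a component of $X$ to a component of $X'$ is an
isomorphism. It preserves $D$ and the numerical class of $H$.
\end{cor}

\begin{proof}
Both components are smooth with ample canonical class, so the map is an isomorphism. It
preserves $D$ by Proposition \ref{prop:D}, and hence $H$ by \eqref{eq:2K}.
\end{proof}

For a reduced scheme $Z$, let $\langle Z\rangle\subset\Sym^dV$ be the span of the
$d$-th powers of its points.

\begin{lem}\label{lem:span}
Let $T$ be a component of $X$. If a form $F''$ lies in $\langle Z\rangle$ for all $Z$ in
a dense open subset of $T$, then $F''$ is a multiple of $F$.
\end{lem}

\begin{proof}
Fix an affine chart of $\mP^2$ over $\mQ$. For a tuple $Z=(x_1,\dots,x_r)$ of distinct points of
the chart, put
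\[
\sK_Z:=\Bigl\{(u_i)\in(\mC^2)^r\Bigm|\sum_idG_{x_i}(u_i)=0
\text{ for all }G\in H^0(\sI_Z(d))\Bigr\}.
\]
The elements $\varepsilon\in\mC^r$ such that $(\varepsilon_iu_i)\in\sK_Z$ for all
$(u_i)\in\sK_Z$ form a unital subalgebra of $\mC^r$. It consists of the vectors which
are constant on the blocks of some partition of $\{1,\dots,r\}$. This partition is
constant on a dense open subset of $(\mP^2)^r$ defined over $\mQ$, and there it is
invariant under all permutations. So it has either one block or $r$ blocks.

A general $Z\in T$ lies in this open set. Let $\lambda_i$ be the coefficients of $F$.
Differentiating the equations $\sum\lambda_iG(x_i)=\langle G,F\rangle$, we see that
$(\dot x_i)\mapsto(\lambda_i\dot x_i)$ is an isomorphism from the tangent space of $T$
onto $\sK_Z$. If there were $r$ blocks, $\sK_Z$ would be a direct sum of $r$ subspaces,
which have equal dimensions by symmetry. This is impossible since $0<m<r$.
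So there is one block.

Let $\lambda''_i$ be the coefficients of $F''$. The same differentiation shows that
$(\lambda''_i\dot x_i)\in\sK_Z$ for every tangent vector of $T$. Hence
$(\lambda''_i/\lambda_i)$ belongs to the subalgebra, so it is a constant vector.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:torelli}$]
Projectively equivalent forms clearly have isomorphic varieties. For the converse, suppose
first that $F$ and $F'$ are both generic. By Corollary \ref{cor:H}, a birational map is
an isomorphism $\Phi\colon X\to X'$ which preserves $D$ and $H$.

Since $m-3\geq2$, the results of this section also apply to the length $r-1$.
Let $T$ be a component of $\VSP(F,r-1)$. By \eqref{eq:Do}, $\Phi$ induces a birational map
\[
T\times\mP^2\dashrightarrow T'\times\mP^2,
\]
where $T'$ is a component of $\VSP(F',r-1)$. Neither $T$ nor $T'$ is uniruled, so this map
covers a birational map $\Psi$ from $T$ to $T'$. By Corollary \ref{cor:H}, $\Psi$ is an
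isomorphism and $\Psi^*H_{T'}\equiv H_T$.

Take a smooth projective variety which dominates birationally the two products and the
corresponding component of $D$. Let $h$ and $h'$ be the pull-backs to it of the line classes of
the two planes. Since $\Phi$ preserves $H$, we have $H_T+h\equiv H_{T'}+h'$, and so
$h\equiv h'$. The two morphisms to $\mP^2$ have connected fibers and contract the same
curves. Hence they differ by an element $g\in PGL_3$, and
\[
\Phi(Z\cup\{x\})=\Psi(Z)\cup\{g(x)\}
\]
for general $(Z,x)$.

For reduced $Z$, the rational map $\mP^2\dashrightarrow X$ given by
$x\mapsto Z\cup\{x\}$ is undefined exactly at the points of $Z$. Since $\Phi$ is an
isomorphism, it follows that $\Psi(Z)=g(Z)$ for general $Z\in T$.
Thus $g^{-1}F'\in\langle Z\rangle$ for these $Z$. By Lemma \ref{lem:span}, $g^{-1}F'$ is
proportional to $F$.

It remains to pass from generic forms to an open set. By spreading out, there is a dense
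open subset $\mathcal U\subset\Sym^dV$ defined over $\mQ$, over which $\mu$ is a smooth
projective family with ample canonical class and with fibers $\VSP(F,r)$. The scheme of
isomorphisms between the fibers of such a family is of finite type. So the pairs in
$\mathcal U\times\mathcal U$ which have isomorphic fibers but are not projectively
equivalent form a constructible set defined over $\mQ$. Divide it into finitely many
irreducible locally closed pieces over $\overline{\mQ}$. No piece dominates both factors,
for it would contain a pair of generic forms. We finish by removing from $\mathcal U$ the
closure of a nondominant projection of each piece.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relation with Mukai's results}

The formula $2K_U=(d-6)H-D$ holds on $U$ in every degree, and $D$ misses the general fiber
when the decompositions are minimal. For $d=2$, $4$ and $6$ it gives $K\equiv-2H$, $-H$ and
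$0$. These are the canonical classes of the quintic del Pezzo threefold, the Fano threefold of
genus twelve and the K3 surface of genus twenty. Theorem \ref{thm:surface} says that the
surfaces become algebraically hyperbolic at the first opportunity after this, in degree nine.
As a check on \eqref{eq:ch2}, Mukai's K3 surface has $\ch_2=-24$ and $H^2=38$, and these
satisfy the formula with the integer $p=2$.

Mukai's threefolds also have successors. Let $d\geq44$ be prime to $3$, let $F$ be a
generic ternary form, and let $r=r_0+1$. Then $\VSP(F,r)$ is a smooth threefold with
ample canonical class. The divisor $D$ is a finite union of rational surfaces, namely the
planes blown up at the minimal decompositions of $F$. By Theorem \ref{thm:main}, every
rational or elliptic curve on this threefold either lies on one of these surfaces or consists
of nonreduced schemes. The proof of Theorem \ref{thm:torelli} does not apply here, because
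the surfaces do not move in a family which would identify their planes with each other.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix}

We recall the facts on sheaves of rank two used in Lemma \ref{lem:proper}.
See \cite{GH} for the first two and \cite{OSS} for the third.

\begin{itemize}
\item
Let $A$ be a field or a discrete valuation ring containing $\mC$, let
$\Gamma\subset\mP^2_A$ be finite and flat over $A$, and let $k\geq0$. Serre duality identifies
$\mathrm{Ext}^1(\sI_\Gamma(k+3),\sO)$ with the module of $A$-linear functionals on
$H^0(\sO_\Gamma(k))$ which vanish on $S_k$. This is compatible with restriction to the
fibers. The part of the functional on a connected component of $\Gamma$ depends only on the
extension near that component.

\item
Over a field, let $0\to\sO\xrightarrow{\,s\,}\sE\to\sI_\Gamma(k+3)\to0$ correspond to
$\lambda$. Identify $\det\sE$ with $\sO(k+3)$ so that the quotient map is
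$s\wedge(\,\cdot\,)$. Let $w$ be a reduced rational point of $\Gamma$. Then $\sE$ is locally
free at $w$ if and only if the coefficient $\lambda_w$ is nonzero. In that case, in an
affine chart,
\[
\lambda_w=\pm\frac{1}{\det ds(w)},
\]
where the sign depends only on conventions.

\item
If a vector bundle of rank two on $\mP^2$ satisfies $c_1^2>4c_2$, then by the inequality of
Schwarzenberger and Bogomolov it has a saturated subsheaf $\sO(c_1-a)$ with $a<c_1/2$.
The quotient is $\sI_{\Gamma}(a)$ for a finite scheme $\Gamma$, and therefore
$a(c_1-a)\leq c_2$.
\end{itemize}

\end{document}
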